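\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cG{\mathcal G}\def\cK{\mathcal K}
\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cZ{\mathcal Z}\def\cJ{\mathcal J}
\def\fM{\mathfrak M}\def\fN{\mathfrak N}\def\fr{\mathfrak r}\def\fj{\mathfrak j}
\def\eps{\varepsilon}\def\yy{\mathbf y}
\def\CS{\mathrm{CS}}\def\ob{\mathrm{ob}}\def\tr{\mathrm{tr}}\def\Tr{\mathrm{Tr}}
\def\Re{\mathrm{Re}\,}\def\Im{\mathrm{Im}\,}
\def\dist{\mathrm{dist}}\def\diam{\mathrm{diam}\,}

\begin{document}

\title{Topological mass generation and the Coleman--Hill theorem\\ in three-dimensional lattice QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

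\begin{abstract}
We prove that the photon of three-dimensional non-compact lattice QED becomes massive when it is weakly coupled to gapped fermions with non-zero Hall conductivity, such as a single two-component Wilson fermion. In infinite volume, local gauge invariant observables cluster exponentially, at rate at least $(1-o(1))e^2|k|/2\pi$, where $k$ is the one-loop Chern--Simons level. The level receives no corrections, perturbative or not. Wilson loops obey a perimeter law and have mutual statistics exactly $1/k$. The proof combines lattice Ward identities with a convergent expansion around a complex Gaussian integral.
\end{abstract}

\section{Introduction}

In three space-time dimensions a gauge field can be massive without Higgs fields and without monopoles. A Chern--Simons term of level $k$, added to the Maxwell action with charge $e$, gives the photon the mass $e^2|k|/2\pi$ \cite{Sch,DJT} and turns charges into anyons. The term does not have to be put in by hand. A massive two-component fermion induces it \cite{NS,Red}, and on the lattice the induced level is an integer, the Hall conductivity of the fermions in natural units \cite{IM,CL,GJK}. This mechanism underlies the effective theory of chiral spin liquids \cite{WWZ}.

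These conclusions are drawn from the one-loop polarization graph. Coleman and Hill \cite{CH} showed that, if the charged fields are massive, graphs with two or more loops do not change the level; see also \cite{SSW}. Their argument works order by order in $e^2$. It does not show that the theory exists in infinite volume or that it has a mass gap, and it leaves room for corrections smaller than any power of $e$.

Mass generation in weakly coupled abelian lattice gauge theories has been proved when it is caused by monopoles \cite{GM} or by the Higgs mechanism \cite{BBIJ}, and anyon sectors of Higgs models with a Chern--Simons term are studied in \cite{FM}. The constructive works on QED with fermions that we know of treat finite volume \cite{Di}, a photon that stays massless \cite{DH}, or a photon mass inserted in the action \cite{FMR}. We know of no proof of the mechanism described above. Its difficulty is that the mass comes from the \emph{phase} of the fermionic determinant, so it is lost in any estimate that takes the absolute value of the weight. Moreover, the Chern--Simons term is not a sum of local gauge invariant terms, and large fields close the fermionic gap.

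The closest earlier result is due to Giuliani, Mastropietro and Porta \cite{GMP}. They made the Coleman--Hill argument rigorous for gapped lattice fermions with a weak short-range interaction, by combining Ward identities with a convergent fermionic expansion. In this work we take over their strategy and apply it to a dynamical gauge field whose bare propagator is massless. Ward identities show that, at small field, the logarithm of the determinant is the one-loop Chern--Simons term plus a small gauge invariant quasi-local remainder. We move the Chern--Simons term into the Gaussian integral and write everything else, large fields included, as a superposition of exponentials. The oscillatory integral can then be done exactly. What is left is a dilute gas with a complex, stable and screened pair interaction.

Informally, our result is the following.

\medskip
{\it Couple a non-compact lattice gauge field in three dimensions to gapped fermions, and suppose that the bare and the induced Chern--Simons levels add up to $k\ne0$. If the charge is small, the infinite volume limit exists and has a mass gap. The level read off from the exact photon propagator, or from the braiding of Wilson loops, is exactly $k$.}
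\medskip

In section \ref{sec:model} we define the model and state the theorem. In section \ref{sec:proof} we state a cluster representation of the generating function and deduce the theorem from it. The representation is proved in three steps: the Ward identities are used in section \ref{sec:ward}, large fields are treated in section \ref{sec:large}, and convergence is shown in section \ref{sec:conv}. The appendices contain the bounds on the reference propagator, two lemmas on trees, and the computation of the one-loop level.

\section{The model and the main result}\label{sec:model}

\subsection{Lattice forms}

We work on $\Z^3$ and on the torus $\Lambda_L=(\Z/L\Z)^3$, with Euclidean distances. Forms and chains are both identified with functions on oriented cells, and $(\cdot,\cdot)$ is their \emph{bilinear} pairing. The exterior derivative is $d$, its transpose is the boundary operator $\partial$, and $\Delta=d\partial+\partial d$. Links are denoted by $\ell$ and plaquettes by $p$. The base point of a cell is its vertex with the smallest coordinates. A path is regarded as a 1-chain, and a current $J$ is conserved if $\partial J=0$.

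We label plaquettes by their normal direction and take Fourier transforms with respect to the centers of the cells. Then $d$ on 1-forms and $\partial$ on 2-forms both have the symbol
\[
\fr(\xi)=i\hat\xi\times(\cdot),\qquad \hat\xi_a=2\sin(\xi_a/2).
\]
If $F$ is a 2-form, $(\star F)(\ell)$ is the average of $F$ over the two plaquettes normal to $\ell$ whose centers differ from that of $\ell$ by $\pm(\frac12,\frac12,\frac12)$. The symbol of $\star$ is $c(\xi)=\cos\frac12(\xi_1+\xi_2+\xi_3)$. The operator $\star d$ is symmetric and annihilates gradients. The lattice Chern--Simons functional is $\CS(A)=(A,\star dA)$.

\subsection{The action and the observables}

The gauge field $A$ is a real 1-form, and $F=dA$. The fermions have finitely many components per site, and their Dirac operator is
\[
(D(A)\psi)(x)=\sum_{|y-x|\le1}D(x-y)\,e^{iA(x,y)}\psi(y),
\]
with fixed matrices $D(z)$ and $A(x,x)=0$. We make two assumptions on $\hat D(\xi)=\sum_zD(z)e^{-i\xi\cdot z}$:
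\begin{itemize}
\item[(H1)] $\hat D(\xi)$ is invertible for all real $\xi$;
\item[(H2)] $\det\hat D$ has winding number zero along each coordinate circle.
\end{itemize}
The main example consists of $N_f\ge1$ copies of the two-component Wilson operator
\begin{equation}\label{wilson}
\hat D(\xi)=\sum_{a=1}^3\big(i\sigma_a\sin\xi_a+1-\cos\xi_a\big)-M_0,\qquad 0<M_0<2 .
\end{equation}

Let $g=e^2$ and $k_0\in\mathbb R$. We use the Landau gauge with the constant modes removed, so $A$ ranges over the space $\cA_L$ of real 1-forms on $\Lambda_L$ that are boundaries. With periodic boundary conditions for the fermions, we set
\[
\langle O\rangle_L=\frac1{Z_L}\int_{\cA_L}dA\,e^{-S(A)}\int d\bar\psi\,d\psi\,e^{-\bar\psi D(A)\psi}\,O,\qquad
S(A)=\frac{\|dA\|_2^2}{2g}-\frac{ik_0}{4\pi}\CS(A).
\]
Ordinary non-compact QED is the case $k_0=0$. The local gauge invariant observables are the polynomials in the plaquette fields $F_p$ and in the \emph{bilinears} $\bar\psi_{x,\iota}e^{i(\gamma,A)}\psi_{y,\iota'}$. Here $\gamma$ is a path from the base point $x$ to $y$, and $\iota,\iota'$ are components. The Wilson loop of a closed path $\gamma$ with charge $q\in\mathbb R$ is $W_q(\gamma)=e^{iq(\gamma,A)}$.

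\subsection{The level and the reference propagator}

The level induced at one loop is the integer
\begin{equation}\label{kf}
k_f=-\frac1{24\pi^2}\int_{[-\pi,\pi]^3}d\xi\,\epsilon^{abc}\,\tr\big(\hat D^{-1}\partial_a\hat D\,\hat D^{-1}\partial_b\hat D\,\hat D^{-1}\partial_c\hat D\big),
\end{equation}
see appendix \ref{app:level}. For the example \eqref{wilson}, $|k_f|=N_f$ \cite{CL,GJK}. We assume that $k=k_0+k_f\neq0$. The inversion $x\to-x$ reverses both levels, so we may take $k>0$. We put
\[
\kappa=\frac k{2\pi},\qquad \kappa_f=\frac{k_f}{2\pi},\qquad m=g\kappa .
\]
Let $Y$ be the convolution with symbol $(\hat\xi^2+m^2c(\xi)^2)^{-1}$, and let
\[
\cK=gY(\partial+im\star),\qquad \cC=d\cK .
\]
The operator $\cC$ is the $F$--$F$ propagator of the free Maxwell--Chern--Simons field of level $k$. For a kernel $K$, we denote by $\|K\|_\mu$ the supremum of the row and column sums of $|K(\cdot,\cdot)|e^{\mu\,\dist(\cdot,\cdot)}$.

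\subsection{The main result}

\begin{theorem}[Topological mass and non-renormalization of the level]\label{thm}
Assume (H1), (H2) and $k>0$. Let $0<\delta<1$ and $\mu=(1-\delta)m$. There are $g_0,C>0$, depending only on $D,k_0,\delta$, with the following properties. If $0<g<g_0$, then $Z_L\ne0$ for all large $L$, and the expectations below exist in the limit $L\to\infty$.
\begin{itemize}
\item[(i)] Let $O_1,\dots,O_N$, $N\ge2$, be plaquette fields or bilinears whose base points form a set of diameter $\varrho$. Their truncated expectation satisfies
\[
|\langle O_1;\dots;O_N\rangle|\le C'e^{-\mu\varrho},
\]
where $C'$ also depends on $g$, $N$ and the lengths of the paths.
\item[(ii)] The kernel $\cS(p,p')=\langle F_p;F_{p'}\rangle$ equals $\cC-\cC\Sigma\cC$, with $\Sigma$ translation invariant and $\|\Sigma\|_\mu\le C$. In particular,
\begin{equation}\label{CH}
\hat\cS(\xi)=\frac{2\pi i}{k}\,\fr(\xi)+O(|\xi|^2)\qquad\text{as }\xi\to0 .
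\end{equation}
\item[(iii)] Call $W_q(\gamma)$ regular if $\gamma$ consists of at most $g^{-1/5}/|q|$ straight segments, of any length. For a regular loop, $\big|\log|\langle W_q(\gamma)\rangle|\big|\le Cg^{1/4}|q||\gamma|$. For two regular loops at distance $\varrho\ge3$, with linking number $\mathrm{Lk}$,
\begin{equation}\label{braid}
\frac{\langle W_{q_1}(\gamma_1)W_{q_2}(\gamma_2)\rangle}{\langle W_{q_1}(\gamma_1)\rangle\langle W_{q_2}(\gamma_2)\rangle}
=\exp\Big(-\frac{2\pi i\,q_1q_2}{k}\,\mathrm{Lk}+\mathcal E\Big),\qquad
|\mathcal E|\le C|q_1q_2||\gamma_1||\gamma_2|e^{-\mu\varrho}.
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Item (i) gives exponential clustering of all local gauge invariant observables, which is what we mean by a mass gap. It applies with $k_0=0$ to a single Wilson fermion, for which the photon mass is entirely radiative.
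\item Equation \eqref{CH} says that the exact inverse photon propagator on transverse fields is $-i\kappa\,\fr(\xi)+O(|\xi|^2)$. This is the Coleman--Hill statement, as an identity at fixed $g$.
\item Item (ii) also shows that $g^{-1}\hat\cS(m\xi)$ converges, as $g\to0$, to the continuum Maxwell--Chern--Simons propagator of unit mass. So $m$ is the true scale of the correlations.
\item The fermion mass is of the order of the cutoff. We do not treat the ultraviolet limit, compact gauge fields with monopoles, or the case $k=0$.
\end{itemize}

\section{The cluster representation and the proof of the main result}\label{sec:proof}

From now on
\[
\eps=g^{1/4},\qquad\theta=1-\delta/4>3/4,\qquad\mu_1=(1-\delta/4)m .
\]
Constants $C,c$ depend only on $D,k_0,\delta$. We always take $g$ small, and $L$ large depending on $g$.

\subsection{The Gaussian integral}

Let $\cP$ be the orthogonal projection onto $\cA_L$. Let $\cG$ be the inverse of $g^{-1}\partial d-i\kappa\star d$ on $\cA_L$, extended by zero. Since $\fr^2=\hat\xi^2$ on transverse vectors,
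\begin{equation}\label{G}
\cG=gY\big(1+im\,\Delta^{-1}\!\star d\big)\cP,\qquad \Re\cG=gY\cP,\qquad \cG\partial=\cP\cK,\qquad d\cG\partial=\cC .
\end{equation}
The operators $\cG\partial$ and $\cK$ differ by a gradient and by the zero mode. Hence, for a conserved $j$ and any 2-chain $B$,
\begin{equation}\label{GK}
(j,\cG\partial B)=(j,\cK B)-\frac{i}{\kappa L^3}\sum_{a=1}^3\Big(\sum_xj_a(x)\Big)\Big(\sum_xB_a(x)\Big).
\end{equation}
The kernel of $\cG$ has a long-range tail, but those of $\cK$ and $\cC$ do not. The next lemma is proved in appendix \ref{app:prop}.

\begin{lemma}[Bounds on the reference propagator]\label{lem:prop}
On $\Z^3$, for $n=0,1,2$,
\[
|\nabla^nY(x)|\le\frac{Ce^{-\mu_1|x|}}{(1+|x|)^{1+n}},\qquad
|\cK(x)|\le\frac{Cg\,e^{-\mu_1|x|}}{(1+|x|)^{2}},\qquad
|\cC(x)|\le\frac{Cg\,e^{-\mu_1|x|}}{(1+|x|)^{3}} .
\]
On $\Z^3$ and on $\Lambda_L$,
\begin{equation}\label{sums}
\|\cK\|_\mu\le C,\qquad\sum_x|\cC(x)|^\theta e^{\mu|x|}\le Cg^{4\theta-3}.
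\end{equation}
\end{lemma}

\subsection{The generating function}

Fix finitely many bilinears $\bar\psi\,O_i(A)\psi$, which we call \emph{sources}, and let
\[
Z(J,t)=\int_{\cA_L}dA\,e^{-S(A)+i(J,A)}\det\Big(D(A)-\sum_it_iO_i(A)\Big).
\]
We consider $(J,t)$ in the convex set
\begin{equation}\label{dom}
J\in\cA_L,\qquad\|YJ\|_\infty\le g^{-1/4},\qquad|t_i|\le t_0 .
\end{equation}
Here $t_0>0$ may depend on $g$ and on the number and lengths of the sources, but not on their positions or on $L$.

\begin{prp}[Cluster representation]\label{prp:main}
There is a space of clusters $\yy$ with a complex measure $\fM$ and a positive measure $\fN$. Each cluster carries a non-empty set of sites $R$, a complex 2-chain $B$, a number $w\ge c$, and a monomial $t^\yy$ that involves only sources whose paths lie in $R$. The following holds on the set \eqref{dom}.
\begin{itemize}
\item[(a)] For a constant $c_L\ne0$,
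\begin{equation}\label{logZ}
Z(J,t)=c_L\exp\Big(-\tfrac12(J,\cG J)+\int\fM(d\yy)\,t^\yy e^{-(J,\cK B)}\Big).
\end{equation}
\item[(b)] $B$ is supported within distance $Cw$ of $R$, and $\|B\|_1\le C\eps^{-1}w^4$.
\item[(c)] $|\fM(d\yy)\,t^\yy e^{-(J,\cK B)}|\le\fN(d\yy)$, and
\begin{equation}\label{N}
\sup_z\int_{z\in R}\fN(d\yy)\,e^{w+\mu\,\diam R}\le C\eps^2 .
\end{equation}
\item[(d)] Given a bound on $w+\diam R$, for large $L$ the clusters obeying it are projections of clusters on $\Z^3$, and $\fM$ converges on them as $L\to\infty$. The part of the limit without sources is translation invariant.
\end{itemize}
\end{prp}

\subsection{Proof of theorem \ref{thm}}

By (a), $Z_L\neq0$. By (b) and (c), we may differentiate \eqref{logZ} under the integral, and
\begin{equation}\label{BB}
\sup_p\int\fN\,|B(p)|\le C\eps,\qquad
\sup_p\sum_{p'}e^{\mu|p-p'|}\int\fN\,|B(p)||B(p')|\le C .
\end{equation}
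Indeed, if $B(p)\ne0$, then $R$ contains a site $z$ with $|z-p|\le Cw$. The sum over $z$, the powers of $w$ and a factor $e^{C\mu w}$ are all absorbed by $e^w$. By \eqref{N}, the contribution of large clusters to each expression below is small uniformly in $L$. So (d) gives the infinite volume limits, and we now work on $\Z^3$.

\medskip\noindent{\it Item (i).} The truncated expectation is a derivative of $\log Z$ at $J=0$, $t=0$, in the directions $J=\partial p$ and $t_i$. The Gaussian term contributes only to $\langle F_p;F_{p'}\rangle$, where it gives $\cC(p,p')$. In the cluster integral, a bilinear forces its base point to lie in $R$. A plaquette field produces a factor bounded by
\[
|(\cC B)(p)|\le C\|B\|_1\min\{1,e^{C\mu_1w-\mu_1\dist(p,R)}\}.
\]
We keep the decaying factor for two observables at distance $\varrho$. Their distances from $R$ and the diameter of $R$ add up to at least $\varrho$. Since $\mu_1>\mu$, we can sum over the site of $R$ nearest to the first of them, and \eqref{N} gives the claim.

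\medskip\noindent{\it Item (ii).} Two derivatives of \eqref{logZ} at $t=0$ give $\cS=\cC-\cC\Sigma\cC$. Here $\Sigma(p,p')$ is the integral of $B(p)B(p')$ over the clusters without sources, and \eqref{BB} bounds $\|\Sigma\|_\mu$. Moreover $\hat\cC(\xi)=i\kappa^{-1}\fr(\xi)+O(|\xi|^2)$. Thus the correction $\hat\cC\hat\Sigma\hat\cC$ has one power of $\xi$ for each external leg, and \eqref{CH} follows.

\medskip\noindent{\it Item (iii).} By lemma \ref{lem:prop}, the sum of $|Y|$ along a line is at most $C|\log g|$. So the current $J=q\gamma$ of a regular loop, and the sum of two such currents, satisfy \eqref{dom}. Put $\mathcal W(J)=\log(Z(J,0)/Z(0,0))$. Differentiating $\mathcal W(\sigma J)$ in $\sigma\in[0,1]$ and using \eqref{sums} and \eqref{BB}, we get
\[
|\Re\mathcal W(J)|\le\tfrac g2|(J,YJ)|+C\eps\|J\|_1\le Cg^{1/4}\|J\|_1 .
\]
In the same way, integrating the mixed derivative of $\mathcal W(\sigma_1J_1+\sigma_2J_2)$,
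\[
\mathcal W(J_1+J_2)-\mathcal W(J_1)-\mathcal W(J_2)=-(J_1,\cK B_2)+O\big(\|J_1\|_1\|J_2\|_1e^{-\mu\varrho}\big),
\]
where $B_2$ is a finitely supported 2-chain with $\partial B_2=J_2$.

Let $T$ be the translation by $(1,1,1)$. The definition of $Y$ gives $m^2Y=1-Y\Delta+\frac{m^2}4Y(1-T^{-1})(1-T)$. Therefore
\[
(J_1,\cK B_2)=\frac i\kappa(J_1,\star B_2)+g(J_1,YJ_2)-\frac i\kappa\Big(J_1,Y\star\Big[\Delta-\frac{m^2}4(1-T^{-1})(1-T)\Big]B_2\Big).
\]
Up to boundaries of 3-chains, $\Delta B_2$ equals $dJ_2$, and $(1-T)B_2$ equals the surface swept by $J_2$ along a three-step path. The operator $\star$ maps boundaries of 3-chains to gradients, which do not couple to $J_1$. So the last two terms couple $J_1$ to $J_2$ through a kernel bounded by $Ce^{-\mu|x|}$. Finally, $(J_1,\star B_2)/(q_1q_2)$ is the average of the linking numbers of $\gamma_1\pm(\frac12,\frac12,\frac12)$ with $\gamma_2$, and both are equal to $\mathrm{Lk}$. This proves \eqref{braid}. \qed

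\section{Ward identities and the determinant at small field}\label{sec:ward}

Call $A$ \emph{admissible} if $\|dA\|_\infty\le C_0\eps$, where $C_0\ge1$ is the numerical constant of lemma \ref{lem:trunc}. Admissibility puts no bound on $A$ itself. In this section we compute $\det D(A)$ for admissible $A$.

\subsection{Modes}

A \emph{mode} is a quadruple $\omega=(j,b,R,s)$. Here $j$ is a real 1-chain, $b$ is a complex 2-chain, $R$ is a non-empty connected set of sites containing the cells on which $j$ or $b$ is non-zero, and $s\ge\max\{|R|,\|j\|_1\}$. We put
\[
e_\omega(A)=e^{i(j+\partial b,A)},\qquad w(\omega)=\lambda s+\eps^\theta\sum_p|b_p|^\theta .
\]
The small constant $\lambda>0$ is fixed in the proofs below and does not depend on $g$. Modes whose sets $R$ intersect are multiplied by adding $j,b,s$ and taking the union of the $R$'s. Under this product $w$ is subadditive.

We consider functions represented as
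\[
\varphi(A)=\int\nu(d\omega)\,e_\omega(A)\qquad\text{for all admissible }A,
\]
where all modes have real $b$, and $R$ contains a given set $E$. We require $\partial j=0$ for gauge invariant functions, and $\partial j=\delta_y-\delta_x$ for the $(x,y)$ entry of a covariant kernel. We write $\|\varphi\|_E=\int|\nu|e^{4w}$ for the representation at hand. Then:
\begin{itemize}
\item[(R1)] $\|\varphi\varphi'\|_{E\cup E'}\le\|\varphi\|_E\|\varphi'\|_{E'}$ if $E\cap E'\ne\emptyset$;
\item[(R2)] $\|\varphi\|_{E\cup\{y\}}\le e^{C\lambda\,\dist(y,E)}\|\varphi\|_E$, by adding a path to $R$;
\item[(R3)] if $\varphi$ is gauge invariant and $0\le\sigma\le1$, the norm of $\varphi(\sigma A)$ is at most that of $\varphi$;
\item[(R4)] $\|F_p\|_p\le C\eps$.
\end{itemize}
For (R4), fix $\theta'\in(\theta,1)$. There are compactly supported Gevrey functions $f$, with $f(u)=u$ on $[-C_0,C_0]$ and $|\hat f(\zeta)|\le Ce^{-|\zeta|^{\theta'}}$ for real $\zeta$. On admissible fields $F_p=\eps f(F_p/\eps)$. The Fourier integral of $f$ is then a representation with $b_p=\zeta/\eps$.

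\subsection{The fermionic propagator}

\begin{lemma}[Propagator in an admissible field]\label{lem:G}
For admissible $A$ on $\Z^3$, the operator $D(A)$ is invertible. Its inverse satisfies $\|G(x,y)\|_{\{x,y\}}\le Ce^{-c_1|x-y|}$, with $C,c_1>0$ uniform for small $\lambda$.
\end{lemma}

\noindent{\bf Proof.} We use the parametrix of magnetic perturbation theory \cite{Ne}. By (H1), the kernel $G_0(x-y)$ of $D(0)^{-1}$ decays exponentially. Let $\gamma_{xy}$ be the path from $x$ to $y$ that runs along the three axes in a fixed order, and put $G_1(x,y)=G_0(x-y)e^{i(\gamma_{xy},A)}$. Then $D(A)G_1=1+H$, where
\[
H(x,y)=e^{i(\gamma_{xy},A)}\sum_zD(x-z)G_0(z-y)\big(e^{i\Phi(x,z,y)}-1\big).
\]
Here $\Phi$ is the flux through the loop $(x,z)+\gamma_{zy}-\gamma_{xy}$. Since $|x-z|\le1$, it is a signed sum of at most $Cr$ plaquette fields along $\gamma_{xy}$, where $r=1+|x-y|$. Expanding the exponential and using (R1) and (R4), we get
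\[
\|H(x,y)\|_{\{x,y\}}\le Ce^{-cr}e^{C\lambda r}\big(e^{C\eps r}-1\big).
\]
Hence $\sup_x\sum_ye^{c_1|x-y|}\|H(x,y)\|_{\{x,y\}}\le C\eps$, and likewise for the column sums. The Neumann series for $G_1(1+H)^{-1}$ converges and gives a right inverse with the stated bound. The same argument for $G_1D(A)$ gives a left inverse. \qed

\subsection{The Ward identities}

Let $\partial_\ell=\partial/\partial A_\ell$. The current and the polarization in the field $A$ are
\[
\fj(\ell)=\Tr(G\,\partial_\ell D),\qquad
\Pi(\ell,\ell')=\partial_{\ell'}\fj(\ell)=\delta_{\ell\ell'}\Tr(G\,\partial_\ell^2D)-\Tr(G\,\partial_{\ell'}D\,G\,\partial_\ell D).
\]
They are gauge invariant, and $\|\Pi(\ell,\ell')\|_{\ell\cup\ell'}\le Ce^{-c_1|\ell-\ell'|}$. For a finitely supported function $\phi$,
\[
(d\phi,\fj)=i\,\Tr\big(G[D,\phi]\big)=0 .
\]
Differentiating, we see that the symmetric kernels $\Pi$ and $\partial_{\ell''}\Pi$ are conserved in $\ell$ and in $\ell'$. The second kernel decays exponentially in the diameter of $\{\ell,\ell',\ell''\}$.

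The next lemma is the position space form of the Coleman--Hill argument. Its proof is a descent, as in \cite{Lu}, and the number $\ob(K)$ is a relative of the local Chern number of \cite{Ki}. We write $\partial_1,\partial_2$ for the boundary operator acting on the first and on the second argument of a kernel.

\begin{lemma}[Conserved kernels]\label{lem:desc}
Let $K(\ell,\ell')$ decay exponentially in $|\ell-\ell'|$ and satisfy $\partial_1K=\partial_2K=0$. There are a number $\ob(K)$ and a kernel $Q(p,p')$, both linear and translation covariant in $K$, such that:
\begin{itemize}
\item[(a)] $K=\partial_1\partial_2Q$ if $\ob(K)=0$;
\item[(b)] the coefficient of $K(\ell,\ell')$ in $Q(p,p')$ is at most $Cr^C$, where $r=1+|\ell-\ell'|$, and it vanishes unless $p$ and $p'$ are within distance $Cr$ of $\ell$;
\item[(c)] for every cube, $\ob(K)$ is given by a formula with the bounds in (b), the cube replacing $p$ and $p'$.
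\end{itemize}
\end{lemma}

\noindent{\bf Proof.} For a site $y$, let $h^y$ send a cell to the chain it sweeps when it is contracted to $y$ along the three axes in turn. Then $\partial h^y+h^y\partial=1$ in positive degree, and $\partial h^y\rho=\rho-(\sum\rho)\delta_y$ for 0-chains $\rho$. Let $h_2$ act on the second argument of a kernel, with $y$ the base point of the first argument. Define $h_1$ symmetrically. Put
\[
K_1=h_2K,\qquad K_2=h_2\partial_1K_1 .
\]
Then $\partial_2K_1=K$. Since $\partial_2\partial_1K_1=\partial_1K=0$, also $\partial_2K_2=\partial_1K_1$.

The arguments of $K_2$ are a site and a cube. The 3-chain $\sum_xK_2(x,\cdot)$ has boundary $\sum_x(\partial_1K_1)(x,\cdot)=0$. So it is constant, and we call its value $\ob(K)$. Let
\[
K_3=h_1K_2,\qquad Q=h_1(K_1-\partial_2K_3).
\]
If $\ob(K)=0$, then $\partial_1K_3=K_2$, and hence $\partial_1(K_1-\partial_2K_3)=0$. It follows that $\partial_1Q=K_1-\partial_2K_3$ and $\partial_2\partial_1Q=K$.

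Each operator we used sends an entry whose arguments are at distance at most $r$ to at most $Cr$ entries, within distance $Cr$ of them. This gives (b) and (c). \qed

\medskip
We have $\ob(\star d)\neq0$, for otherwise the symbol of $\star d$ would be $O(|\xi|^2)$. Next, $\ob(\partial_{\ell''}\Pi)=0$, because by (c) we may compute it at a cube arbitrarily far from $\ell''$. If $A$ is periodic and admissible, it follows that
\[
\frac d{d\sigma}\ob\big(\Pi(\sigma A)\big)=\sum_{\ell''}A_{\ell''}\,\ob\big((\partial_{\ell''}\Pi)(\sigma A)\big)=0,\qquad0\le\sigma\le1 .
\]
So we can subtract from $\Pi(A)$ a multiple of $\star d$ that is \emph{independent of $A$}, and apply (a). The multiple is read off from the term linear in $\xi$ at $A=0$, which is computed in appendix \ref{app:level}. By (b) and (R2), if $\lambda$ is small compared with $c_1$,
\begin{equation}\label{Pi}
\Pi(A)=i\kappa_f\star d+\partial_1\partial_2Q(A),\qquad\|Q(p,p')\|_{p\cup p'}\le Ce^{-c|p-p'|}.
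\end{equation}

\subsection{The determinant}

Modes on $\Z^3$ project to modes on $\Lambda_L$, and the projection does not increase $w$.

\begin{prp}[Small field determinant]\label{prp:small}
There is a constant $c_L'\ne0$ such that, for every admissible 1-form $A$ on $\Lambda_L$,
\[
\det D(A)=c_L'\exp\Big(\frac{i\kappa_f}2\CS(A)+\sum_{x\in\Lambda_L}V_x(A)\Big),\qquad\|V_x\|_x\le C\eps^2 .
\]
All modes of $V_x$ have $\partial j=0$.
\end{prp}

\noindent{\bf Proof.} Lift $A$ to a periodic form. The inverse of $D(A)$ on the torus is $\sum_{n\in\Z^3}G(x,y+Ln)$. The admissible set is convex, so $\Gamma=\log\det D$ is well defined on it. Its gradient is $\fj+\fj'$, where $\fj'$ collects the terms with $n\neq0$ and has norm at most $Ce^{-cL}$.

Add to $A$ a constant form $a\in[-\pi/L,\pi/L]^3$. This is a gauge transformation on $\Z^3$, so $\fj$ does not change. The $n$-th term of $\fj'$ is multiplied by a phase whose average over $a$ is zero. Let $\bar\Gamma(A)$ be the average of $\Gamma(A+a)$. Then $\bar\Gamma$ has gradient $\fj$. Since the average of $a$ vanishes,
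\[
\Gamma(A)-\bar\Gamma(A)=-\mathop{\rm avg}_a\int_0^1d\sigma\,\big(a,\fj'(A+\sigma a)\big).
\]
This is a sum over sites of terms of norm at most $Ce^{-cL}\le\eps^2$, whose modes have $s\ge cL$.

By (H2), $\fj=0$ at $A=0$. Taylor's formula and \eqref{Pi} give
\[
\bar\Gamma(A)=\bar\Gamma(0)+\frac{i\kappa_f}2\CS(A)+\int_0^1d\sigma\,(1-\sigma)\sum_{p,p'}Q(p,p';\sigma A)F_pF_{p'},
\]
where $p$ runs over one period and $p'$ over $\Z^3$. We assign each term to the base point of $p$ and use (R1), (R3) and (R4). \qed

\section{Large fields}\label{sec:large}

We now extend proposition \ref{prp:small} to all fields. We localize every $F_p$ to an interval of length of order $\eps$. For each choice of the intervals, we make the field admissible by a shift that does not depend on $A$.

\subsection{A partition of unity}

Let $\chi$ be the convolution of the indicator of $[-\frac12,\frac12]$ with a Gevrey probability density supported in $[-\frac14,\frac14]$. The density can be chosen so that
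\[
\sum_{n\in\Z}\chi(u-n)=1,\qquad|\hat\chi(\zeta)|\le Ce^{\frac34|\Im\zeta|-|\zeta|^{\theta'}}\quad(\zeta\in\mathbb C).
\]
Put $\chi_n(F_p)=\chi(F_p/\eps-n)$. In its Fourier integral we move the contour to $\Im\zeta=-\eps^2n/(24g)$. This gains a factor $e^{-|\Im\zeta|(|n|-3/4)}\le e^{-\eps^2n^2/(96g)}$. With $b=\zeta/\eps$ we obtain, for all real $F_p$ and all $n\in\Z$,
\begin{equation}\label{chi}
\chi_n(F_p)=\int\nu_n(db)\,e^{ibF_p},\qquad
\int|\nu_n|\,e^{4\eps^\theta|b|^\theta+3g(\Im b)^2}\le Ce^{-n^2/(192\sqrt g)} .
\end{equation}
Here $b$ is real if $n=0$.

\subsection{Truncation of the field}

Let $n=(n_p)$ be an integer 2-form on $\Lambda_L$, and $|n|^2=\sum_pn_p^2$. A cube $\{y:|y-x|_\infty\le r\}$, with integer $r\ge1$, is \emph{heavy} if the sum of $n_p^2$ over the plaquettes based in it is at least $r^3$. Let $X(n)$ be the union of the heavy cubes. It contains every plaquette with $n_p\ne0$. By the Vitali covering lemma, $|X(n)|\le C|n|^2$.

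A \emph{splitting} of $n$ is a decomposition $n=n_1+\dots+n_r$ into non-zero parts with pairwise disjoint $X(n_i)$. Restricting $n$ can only decrease $X(n)$. So the common refinement of two splittings is a splitting, and there is a unique finest one. Its parts are \emph{irreducible}, that is, they have no splitting with $r\ge2$. In this way the forms $n$ correspond bijectively to the families of irreducible forms with disjoint sets $X$.

If $n$ is irreducible, then $X(n)$ is connected, since otherwise the restrictions of $n$ to the components would be a splitting. Hence there are at most $C^M$ irreducible $n$ with $|n|^2=M$ and with a given site in $X(n)$.

The next lemma is a lattice version of the $L^\infty$ truncation of closed forms \cite{AF,Schi}.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $X=X(n)$. Suppose that some 1-form $A_0$ satisfies $|dA_0-\eps n|\le\eps$ on the plaquettes contained in $X$. Then there is a real 1-form $\alpha$, supported in $X$ at distance at least $10$ from its complement, such that
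\[
\|\eps n+d\alpha\|_\infty\le(C_0-1)\eps,
\]
with a numerical constant $C_0$. In particular, $\|d\alpha\|_1\le C\eps|n|^2$.
\end{lemma}

\noindent{\bf Proof.} If $X=\Lambda_L$, take $\alpha=-A_0$. Otherwise let $F_0=dA_0$, and let $\rho(y)$ be the sup-norm distance from $y$ to $X^c$. For $y\in X$, the cube of radius $\rho(y)$ around $y$ is not heavy. Since $|n_p|\le n_p^2$,
\begin{equation}\label{avg}
\sum|F_0(p)|\le C\eps\rho(y)^3,
\end{equation}
where the sum is over the plaquettes of $X$ based in that cube.

Let $S_i$ be the average of the translations by vectors in $[-2^i,2^i]^3\cap\Z^3$. Put $\Theta_i=S_1\cdots S_i$ and $\Theta_0=1$. The difference between $A_0$ and a translate of it is, up to a gradient, the flux through the strip swept by the link. Hence $(1-S_i)F_0=d\,l_iF_0$, where $l_i$ is a convolution of range $2^i+1$ and $\ell^1$ norm at most $C2^i$. So
\[
(\Theta_{i-1}-\Theta_i)F_0=d\beta_i,\qquad\beta_i=\Theta_{i-1}l_iF_0 .
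\]
The kernels of $\Theta_i$ and of $2^{-i}\Theta_{i-1}l_i$ are bounded by $C2^{-3i}$ and have range at most $2^{i+1}+1$.

Let $\phi$ be a Lipschitz function equal to $0$ on $[0,10]$ and to $1$ on $[20,\infty)$. Put $\phi_0=1$ and $\phi_i=\phi(2^{-i}\rho)$ for $i\ge1$, evaluated at base points. Define $\alpha=-\sum_{i\ge1}\phi_i\beta_i$. Then
\[
F_0+d\alpha=\sum_{i\ge0}(\phi_i-\phi_{i+1})\Theta_iF_0+O\Big(\sum_{i\ge1}|\nabla\phi_i||\beta_i|\Big).
\]
At a plaquette of $X$ based at $y$, only a bounded number of indices $i$ contribute, and for all of them $2^i$ is comparable with $\rho(y)$. These terms involve only plaquettes of $X$ in the cube of radius $\rho(y)$. Since $|\nabla\phi_i|\le C2^{-i}$, each term is at most $C\eps$ by \eqref{avg}. On plaquettes not contained in $X$, both $n$ and $d\alpha$ vanish. \qed

\medskip
If there is no $A_0$ as in the lemma, then $\prod_{p\subset X}\chi_{n_p}(F_p)$ vanishes identically, and we discard $n$. For every other irreducible $n$ we fix one $\alpha(n)$. When $|X(n)|<L/4$, we make this choice on $\Z^3$, in a translation covariant way.

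\subsection{A gas of particles}

\begin{prp}[Particle representation]\label{prp:gas}
There is a space of particles $y$, with a complex measure $\nu$ and a symmetric function $v(y,y')$. Each particle carries a mode with $\partial j=0$, and a monomial $t^y$ in the sources whose paths lie in $R(y)$. For every real 1-form $A$ on $\Lambda_L$ and $|t_i|\le t_0$,
\begin{equation}\label{gas}
\det\Big(D(A)-\sum_it_iO_i\Big)=c_L'\,e^{\frac{i\kappa_f}2\CS(A)}\sum_{r\ge0}\frac1{r!}\int\prod_{i=1}^r\nu(dy_i)\,t^{y_i}e_{y_i}(A)\prod_{i<i'}e^{-v(y_i,y_{i'})}.
\end{equation}
The value $v(y,y')$ is purely imaginary or $+\infty$. It is zero if $R(y)\cap R(y')=\emptyset$, and it is $+\infty$ if the supports of $\Im b(y)$ and $\Im b(y')$ share a plaquette. With $\bar\nu=|\nu|\,t_0^{\deg t^y}$,
\begin{equation}\label{act}
\sup_z\int_{z\in R}\bar\nu(dy)\,e^{3w+3g\|\Im b\|_2^2}\le C\eps^2 .
\end{equation}
\end{prp}

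\noindent{\bf Proof.} We first derive the expansion, and then bound it.

\medskip\noindent{\it Comparison with an admissible field.} Insert $1=\sum_n\prod_p\chi_{n_p}(F_p)$. Let $n_i$ be the irreducible parts of $n$, with sets $X_i$ and shifts $\alpha_i$, and let $A'=A+\sum_i\alpha_i$. Where the product of the cutoffs is non-zero, $A'$ is admissible by lemma \ref{lem:trunc}.

Let $\cZ$ consist of the pairs (site, component) with site in $\bigcup X_i$, and of one further index for each source. We write
\[
D(A)-\sum_it_iO_i(A)-D(A')=\sum_{z\in\cZ}|z\rangle\langle r_z| .
\]
For an index of the first kind, $|z\rangle$ is the corresponding basis vector and $\langle r_z|$ is the corresponding row of $D(A)-D(A')$. For a source, $|z\rangle$ is the basis vector at its base point and $|z\rangle\langle r_z|=-t_iO_i(A)$. Let $x(z)$ be the site of $|z\rangle$, and $M(z,z')=\langle r_z|D(A')^{-1}|z'\rangle$. The determinant in \eqref{gas} equals
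\begin{equation}\label{perm}
\det D(A')\,\det(1+M)=\det D(A')\sum_{\cZ'\subset\cZ}\ \sum_{\varpi\in\mathrm{Perm}(\cZ')}\mathrm{sgn}\,\varpi\prod_{z\in\cZ'}M(z,\varpi z).
\end{equation}
We apply proposition \ref{prp:small} to $\det D(A')$, and lemma \ref{lem:G}, summed over images, to $D(A')^{-1}$. The supports of the $\alpha_i$ are well separated, so
\begin{equation}\label{shift}
e^{\frac{i\kappa_f}2\CS(A')}=e^{\frac{i\kappa_f}2\CS(A)}\prod_ie^{\frac{i\kappa_f}2\CS(\alpha_i)}\,e^{i(\kappa_f\star d\alpha_i,A)} .
\end{equation}
The current $\kappa_f\star d\alpha_i$ is real, conserved and supported in $X_i$, and its $\ell^1$ norm is at most $C|n_i|^2$.

All factors are now integrals over modes, which make sense for every $A$. Only at this point do we write $\chi_0=1-\sum_{n\neq0}\chi_n$ on each plaquette that is not contained in any $X_i$, and expand the product.

\medskip\noindent{\it The particles.} There are three kinds.
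\begin{enumerate}
\item A mode of some $V_x$. These come from expanding $\exp\sum_xV_x(A')$.
\item A \emph{hole}. This is a plaquette $p$, an integer $n\ne0$, and a mode of $-\chi_n(F_p)$ from \eqref{chi}.
\item A \emph{defect}. Call \emph{blocks} the parts $n_i$ and the sources in $\cZ'$. Join two blocks if $\varpi$ maps an index of one to an index of the other. A defect is a connected family of blocks, with its part of $(\cZ',\varpi)$ and a mode for each of its factors. These factors are its entries $M(z,\varpi z)$ and, for each of its parts $n_i$, the cutoffs $\chi_{n_p}(F_p)$ with $p\subset X_i$ and the $i$-th factor in \eqref{shift}. The factors of a part $n_i$ are combined into modes with $R=X_i$ and $s=C|n_i|^2$.
\end{enumerate}
The sign of $\varpi$ factorizes over the defects. The modes of $M(z,z')$ have $\partial j=\delta_{x(z')}-\delta_{x(z)}$, so the product mode of a defect has $\partial j=0$.

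The modes coming from $V_x$ and from $D(A')^{-1}$ are evaluated at $A'$, and $e_\omega(A')=e_\omega(A)\prod_ie_\omega(\alpha_i)$. Each $e_\omega(\alpha_i)$ is a phase, equal to one unless $R(\omega)$ meets $X_i$. If $\omega$ and $n_i$ belong to the same particle, we include the phase in $\nu$. Otherwise we include it in $e^{-v}$.

We set $v=+\infty$ in three cases: two holes on the same plaquette; a hole whose plaquette lies in a set $X_i$ of a defect; two defects that share a source or have intersecting sets $X_i$. This gives \eqref{gas} and the stated properties of $v$.

\medskip\noindent{\it The bound.} Each particle has a reference site in $R$: the site $x$, a vertex of $p$, or a site of one of its blocks. All of $R$ is within distance $s$ of it. So it suffices to prove the bound at a fixed reference site, with $e^{4w}$ in place of $e^{3w}$. For the first two kinds, this is proposition \ref{prp:small} and \eqref{chi}.

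For a defect, each source carries a factor $t_0$. We distribute it equally between the row of $M$, the column of $M$, and the block itself. If $t_0$ is small, the modes of $M(z,z')$ then have weighted mass at most $e^{-c|x(z)-x(z')|}\tilde M(z,z')$, where $\sum_{z'}\tilde M(z,z')\le C$. From the exponentials we keep a factor $e^{-c\,\dist(X,X')}$ for each edge of a spanning tree on the blocks. Here $X$ denotes the set of sites of a block. The sum of $\prod\tilde M$ over $(\cZ',\varpi)$ is at most $(1+C)^{|\cZ|}$.

By \eqref{chi}, a part $n$ is left with the weight $\zeta=C^{|n|^2}e^{-|n|^2/(192\sqrt g)}$. The weight $\zeta$ of a source tends to zero with $t_0$. By the count of irreducible forms, the sum of $\zeta e^{|X|}$ over the blocks containing a given site is at most $\eps^2$. Therefore
\[
\sum_{X'}\zeta(X')\,e^{|X'|}e^{-c\,\dist(X,X')}\le C\eps^2|X|\le|X| .
\]
Lemma \ref{lem:sum} now bounds the sum over defects by $\eps^2$. \qed

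\section{Convergence of the expansion}\label{sec:conv}

\subsection{Integration of the gauge field}

Let $J_y=j(y)+\partial b(y)$. Call a family of particles \emph{compatible} if $v<\infty$ on all its pairs. For such a family,
\[
\prod_i|e_{y_i}(A)|\le e^{\|F\|_2^2/4g}\prod_ie^{g\|\Im b(y_i)\|_2^2}.
\]
By \eqref{act}, we may therefore integrate \eqref{gas} term by term. The Gaussian integral is exact, and its normalization is non-zero. We obtain
\begin{equation}\label{Zgas}
Z(J,t)=c_L\,e^{-\frac12(J,\cG J)}\sum_{r\ge0}\frac1{r!}\int\prod_i\nu(dy_i)\,t^{y_i}e^{-U_J(y_i)}\prod_{i<i'}e^{-u(y_i,y_{i'})},
\end{equation}
where
\[
U_J(y)=\tfrac12(J_y,\cG J_y)+(J,\cG J_y),\qquad u(y,y')=(J_y,\cG J_{y'})+v(y,y').
\]

\begin{lemma}[Stability]\label{lem:stab}
Let $\beta(y)=3g\|\Im b(y)\|_2^2+C\sqrt g\,s(y)$, with a suitable $C$. If $J$ satisfies \eqref{dom}, then for every finite family of particles
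\[
\sum_i\big(\Re U_J(y_i)+\beta(y_i)\big)+\sum_{i<i'}\Re u(y_i,y_{i'})\ge0 .
\]
\end{lemma}

\noindent{\bf Proof.} We may assume that the family is compatible. Write $\cJ=\sum_iJ_{y_i}=I+i\partial\tau$, with $I$ real and $\tau=\sum_i\Im b(y_i)$. Then $\|\tau\|_2^2=\sum_i\|\Im b(y_i)\|_2^2$. Let $s=\sum_is(y_i)$. By \eqref{G},
\[
\Re(\cJ,\cG\cJ)=g(\cP I,Y\cP I)-g(\partial\tau,Y\partial\tau)-2gm(\cP I,Y\star\tau).
\]
We have $\Delta Y\le1$, $m^2c(\xi)^2Y\le1$ and $Y\ge1/13$. By the Cauchy--Schwarz inequality, the last term is at most $\frac g2(\cP I,Y\cP I)+2g\|\tau\|_2^2$ in modulus. Thus
\begin{equation}\label{energy}
\tfrac12\Re(\cJ,\cG\cJ)\ge\frac g{52}\|\cP I\|_2^2-\frac{3g}2\|\tau\|_2^2 .
\end{equation}
The external current contributes
\[
|\Re(J,\cG\cJ)|=|g(YJ,I)-gm(YJ,\star\tau)|\le g^{3/4}\big(\|I\|_1+m\|\tau\|_1\big).
\]
Each of $I$ and $\tau$ is supported on at most $3s$ cells. Since $I$ is conserved, $I-\cP I$ is constant, and its $\ell^1$ norm is at most $\sum_i\|j(y_i)\|_1\le s$. So $\|I\|_1\le\sqrt{3s}\,\|\cP I\|_2+s$ and $\|\tau\|_1\le\sqrt{3s}\,\|\tau\|_2$. It follows that
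\[
|\Re(J,\cG\cJ)|\le\frac g{52}\|\cP I\|_2^2+g\|\tau\|_2^2+C\sqrt g\,s .
\]
Together with \eqref{energy}, this proves the lemma. \qed

\subsection{Summability of the pair interaction}

For each particle we choose a 2-chain $B_y$ with $\partial B_y=\cP J_y$. If $s(y)<L/4$, then $R(y)$ lifts to $\Z^3$, and we take $B_y=b+h^zj$, with $z$ the lexicographically first site of $R(y)$. Otherwise we take $B_y=b+d\Delta^{-1}\cP j$. In both cases $B_y$ is supported within distance $Cs(y)$ of $R(y)$. Since $\|b\|_1\le\eps^{-1}w^{1/\theta}$,
\begin{equation}\label{By}
\|B_y\|_1\le\|b\|_1+Cs^4\le C\eps^{-1}w(y)^4 .
\end{equation}
Let $\mathsf d(x,y)=\dist(R(x),R(y))$ if both particles have $s<L/4$, and $\mathsf d(x,y)=0$ otherwise. Put
\[
f(x,y)=\min\{2,|u(x,y)|\}\,e^{\mu\mathsf d(x,y)},\qquad
\mathfrak m(dy)=\bar\nu(dy)\,e^{\frac32w(y)+3g\|\Im b(y)\|_2^2}.
\]

\begin{lemma}[Summability]\label{lem:KP}
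For every particle $x$, $\int\mathfrak m(dy)\,f(x,y)\,e^{w(y)}\le w(x)$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{act}, a factor $e^{w(y)/2}$ is still available. We use it as in the proof of \eqref{BB}. With \eqref{By}, we get
\begin{equation}\label{dens}
\sup_p\int\mathfrak m(dy)\,e^{w(y)+C\mu s(y)}|B_y(p)|^\vartheta\le C\eps^{2-\vartheta},\qquad\vartheta\in\{\theta,1\}.
\end{equation}
Let $j,b,s$ be the data of $x$. We have $(J_x,\cG J_y)=(j,\cG\partial B_y)+(b,\cC B_y)$, and we apply \eqref{GK} to the first term. The zero mode in \eqref{GK} is absent if $s<L/4$, since $j$ then has sum zero. Using $\min\{2,a\}\le2a^\theta$, we find
\begin{align*}
\min\{2,|u(x,y)|\}\le{}&2\cdot\mathbf 1_{R(x)\cap R(y)\ne\emptyset}+\sum_{\ell,p}|j_\ell||\cK(\ell,p)||B_y(p)|\\
&+\mathbf 1_{s\ge L/4}\frac{Cs}{L^3}\|B_y\|_1+2\sum_{p',p}|b_{p'}|^\theta|\cC(p',p)|^\theta|B_y(p)|^\theta .
\end{align*}
In the first and third terms, $\mathsf d(x,y)=0$. In the other two, $\mathsf d(x,y)$ is at most $Cs(y)$ plus the distance between the arguments of the kernel. By \eqref{act}, \eqref{dens} and \eqref{sums}, the integral in the lemma is at most
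\[
C\eps^2s+C\eps s+C\eps s+Cg^{4\theta-3}\eps^{2-\theta}\sum_p|b_p|^\theta .
\]
This is at most $w(x)$ for small $g$, because $3/4<\theta<1$. \qed

\medskip
The bound is linear in the length of $j$, and does not involve the area it spans. This is why a perimeter decay of the activities suffices, although linked loops interact at any distance.

\subsection{Proof of proposition \ref{prp:main}}

A cluster is a tuple $\yy=(y_1,\dots,y_r)$ with $r\ge1$. Its set $R$ is the union of the $R(y_i)$, its $B$ and $w$ are the sums of the $B_{y_i}$ and of the $w(y_i)$, and $t^\yy=\prod t^{y_i}$. We define
\begin{align*}
\fM(d\yy)&=\frac1{r!}\prod_i\nu(dy_i)\,e^{-\frac12(J_{y_i},\cG J_{y_i})}\sum_{\mathsf G\text{ connected}}\ \prod_{ii'\in\mathsf G}\big(e^{-u(y_i,y_{i'})}-1\big),\\
\fN(d\yy)&=\frac1{r!}\prod_i\bar\nu(dy_i)\,e^{\beta(y_i)}\sum_{\mathsf T\text{ tree}}\ \prod_{ii'\in\mathsf T}\min\{2,|u(y_i,y_{i'})|\},
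\end{align*}
where the graphs have vertex set $\{1,\dots,r\}$. Property (b) follows from \eqref{By}.

For $J\in\cA_L$ we have $(J,\cG J_y)=(J,\cK B_y)$. So the first inequality in (c) follows from lemmas \ref{lem:stab} and \ref{lem:tree}. For every tree,
\[
\diam R\le C\sum_is(y_i)+\sum_{ii'\in\mathsf T}\mathsf d(y_i,y_{i'}).
\]
If some $s(y_i)\ge L/4$, this holds simply because the torus has diameter at most $CL$. Also $\bar\nu\,e^{\beta+w+C\mu s}\le\mathfrak m$. We root the tree at a particle whose set contains $z$, and apply lemmas \ref{lem:KP} and \ref{lem:sum}. The left side of \eqref{N} is then at most
\[
\int_{z\in R(y)}\mathfrak m(dy)\,e^{w(y)}\le C\eps^2 .
\]

Multiply $\nu$ by a complex parameter. The series in \eqref{Zgas} is entire in this parameter, by lemma \ref{lem:stab}. By Mayer's identity \cite{Br}, its formal logarithm is the cluster integral in \eqref{logZ}. That integral converges absolutely on the closed unit disk, and (a) follows.

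Finally, suppose that $w+\diam R$ is bounded and $L$ is large. Then the number of particles is bounded, and no mode or set $X$ winds around the torus. So the particles, the measure $\nu$ and the function $v$ are those of the construction on $\Z^3$, where all choices were translation covariant. By \eqref{GK}, the only remaining dependence on $L$ is through the periodized kernels $\cK$ and $\cC$, which converge. This proves (d), and completes the proof of proposition \ref{prp:main} and of theorem \ref{thm}. \qed

\appendix

\section{The reference propagator}\label{app:prop}

We prove lemma \ref{lem:prop}. Let $\mu_0=(1-\delta/8)m$, and let $\eta\in\mathbb R^3$ with $|\eta|\le\mu_0$. For $\xi\in[-\pi,\pi]^3$, the real part of $\hat\xi^2+m^2c(\xi)^2$, evaluated at $\xi+i\eta$, is at least
\[
(1-Cm^2)\hat\xi^2+m^2-|\eta|^2-Cm^4\ge c(|\xi|^2+m^2).
\]
So we may shift the Fourier integral of $\nabla^nY(x)$ by $i\eta$, with $\eta=\mu_0x/|x|$. This gains a factor $e^{-\mu_0|x|}$. The derivatives of order $l$ of the shifted symbol are bounded by $C_l(|\xi|+m)^{n-2-l}$.

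Decompose the integral smoothly into the shells $|\xi|\sim2^{-h}$, $h\ge0$, and integrate by parts four times. The $h$-th shell contributes at most $C2^{-h(1+n)}(1+2^{-h}|x|)^{-4}$. The sum over $h$ is at most $C(1+|x|)^{-1-n}$ for $n\le2$. The bounds on $\cK$ and $\cC$ follow, because $me^{-\mu_0|x|}\le C(1+|x|)^{-1}e^{-\mu_1|x|}$.

Since $\theta\mu_1-\mu\ge\delta m/2$, summing over $x$ gives $\|\cK\|_\mu\le Cg/m$ and $\sum|\cC|^\theta e^{\mu|x|}\le Cg^\theta m^{3\theta-3}$. This is \eqref{sums} on $\Z^3$. Periodization does not increase either sum. \qed

\section{Two lemmas on trees}

The first lemma is the tree-graph inequality of Procacci and Yuhjtman \cite{PY}, in the complex form of \cite{Ue}. The second is standard \cite{Br}. We include the short proofs.

\begin{lemma}\label{lem:tree}
Let $u_{ii'}\in\mathbb C\cup\{+\infty\}$ and $U_i\in\mathbb R$. Suppose that $\sum_{i\in I}U_i+\sum_{i<i'\in I}\Re u_{ii'}\ge0$ for all $I\subset\{1,\dots,r\}$. Then
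\[
\Big|\sum_{\mathsf G\ \mathrm{connected}}\ \prod_{\mathsf G}(e^{-u}-1)\Big|\le e^{\sum_iU_i}\sum_{\mathsf T\ \mathrm{tree}}\ \prod_{\mathsf T}\min\{2,|u|\}.
\]
\end{lemma}

\noindent{\bf Proof.} Order the edges so that $\Re u$ is non-decreasing. For a tree $\mathsf T$, let $\mathsf T^*$ be the set of edges that come after every edge of the $\mathsf T$-path joining their endpoints. The graphs whose minimal spanning tree is $\mathsf T$ are those between $\mathsf T$ and $\mathsf T\cup\mathsf T^*$. So the sum equals
\[
\sum_{\mathsf T}\prod_{\mathsf T}(e^{-u}-1)\prod_{\mathsf T^*}e^{-u}.
\]
Let $\mathsf T_-$ be the forest of the edges of $\mathsf T$ with $\Re u<0$. On these edges, $|e^{-u}-1|\le e^{-\Re u}\min\{2,|u|\}$. On the other edges of $\mathsf T$, $|e^{-u}-1|\le\min\{2,|u|\}$.

An edge of $\mathsf T^*$ joining two components of $\mathsf T_-$ has $\Re u\ge0$. An edge inside a component that is not in $\mathsf T_-\cup\mathsf T^*$ has $\Re u<0$. So the sum of $\Re u$ over $\mathsf T_-\cup\mathsf T^*$ is at least its sum over all pairs inside the components. By hypothesis, this is at least $-\sum U_i$. \qed

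\begin{lemma}\label{lem:sum}
Let $\mathfrak m$ be a positive measure, and let $f\ge0$ be symmetric. Suppose that $\int\mathfrak m(dy)f(x,y)e^{a(y)}\le a(x)$ for all $x$. Then
\[
\sum_{r\ge0}\frac1{r!}\sum_{\mathsf T}\int\mathfrak m(dy_1)\cdots\mathfrak m(dy_r)\prod_{ii'\in\mathsf T}f(y_i,y_{i'})\le e^{a(y_0)},
\]
where $\mathsf T$ runs over the trees on $\{0,\dots,r\}$.
\end{lemma}

\noindent{\bf Proof.} Let $\Psi_h(y_0)$ be the sum restricted to the trees of depth at most $h$. Then $\Psi_0=1$ and $\Psi_{h+1}(x)=\exp\int\mathfrak m(dy)f(x,y)\Psi_h(y)$. By induction, $\Psi_h\le e^a$. \qed

\section{The one-loop level}\label{app:level}

We recall the computation of \cite{IM,CL,GJK}, in our conventions. At $A=0$, the vertex for a link in direction $a$ is $V_a=\partial_a\hat D(\eta)$, where $\eta$ is the mean of the two fermionic momenta. With $\hat G=\hat D^{-1}$,
\[
\hat\Pi_{ab}(\xi)=\text{const}-\int\frac{d\eta}{(2\pi)^3}\,\tr\big[V_a\hat G(\eta+\xi/2)V_b\hat G(\eta-\xi/2)\big].
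\]
Since $\partial_c\hat G=-\hat GV_c\hat G$, the term linear in $\xi$ is
\[
\sum_c\frac{\xi_c}2\int\frac{d\eta}{(2\pi)^3}\,\tr\big[V_a\hat GV_c\hat GV_b\hat G-V_a\hat GV_b\hat GV_c\hat G\big]=\frac{k_f}{2\pi}\sum_c\epsilon_{abc}\xi_c,
\]
by cyclicity of the trace and \eqref{kf}. This is also the linear term of the symbol of $i\kappa_f\star d$, which fixes the coefficient in \eqref{Pi}.

\end{document}
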